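# Exact stability of the (111) droplet in vertical double quantum dots with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of $N$ electrons in two parabolic, vertically coupled quantum dots is studied analytically in the lowest Landau level, with a contact repulsion $V_0$. For all large $N$ we prove that removing $k$ units of angular momentum from the (111) droplet costs an interaction energy greater than $2V_0k/N$, whatever the isospin. Without hopping, the droplet is therefore the exact ground state up to a level spacing between $2V_0/N$ and $2V_0/(N-1)$. For a hopping amplitude of at least $20V_0/N$, we obtain the critical spacing in closed form and identify the state that replaces the droplet.

## I. Introduction

Electrons in two stacked quantum dots carry a dot index, or isospin, which acts as a spin without Zeeman energy. Palacios and Hawrylak [1] diagonalized this system in a strong magnetic field for up to six electrons. At short inter-dot distance they found many low-isospin ground states, each confined to a narrow range of fields, and one exceptionally stable state. The latter is the maximum density droplet, whose balanced member is Halperin's (111) function [2]. They attributed its stability to a cusp in the spectrum at angular momentum $M_0=N(N-1)/2$.

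Related work has relied on restricted families of states or on numerics. Stability criteria for polarized dots were derived in Ref. 3, and skyrmion states of the droplet were studied in Ref. 5. Hu, Dagotto and MacDonald [4] treated double dots in time-dependent Hartree-Fock theory, where the droplet gives way to an isospin flip from the edge to the center. They also noted that, with Coulomb forces, a parabolic dot cannot hold the droplet once $N$ is large. A statement uniform in $N$ thus calls for a short-range interaction. The natural one is the contact repulsion, which is the parent Hamiltonian of the (111) state. It also describes rotating two-component Fermi gases, and has been diagonalized in that context for up to eight particles [6,7].

The available rigorous results do not settle the question. The density bounds of Ref. 8 concern zero-energy states at leading order in $N$. The recent proofs of the Laughlin gap [9,10] concern a gapped spinless liquid, whereas the droplet is a ferromagnet with soft isospin waves.

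In this work we determine the slope of the cusp for the contact interaction, taking every competing state into account. To our knowledge this is the first such result for large $N$. The proof writes the energy as a sum of squares. It uses the fact that density modes which lower the angular momentum annihilate the droplet [11], together with the two-particle positivity conditions of Ref. 12, which also underlie the quantum Hall bootstrap [13]. The new step is the construction of positive weights that make these conditions sharp at the edge of the dot.

Section II defines the model and states the results. Section III treats some exactly solvable states, Sec. IV contains the proofs, and Sec. V gives the conclusions.

## II. The model

The electrons are spin polarized. They occupy the orbitals $z^me^{-|z|^2/2}/\sqrt{\pi m!}$, $m\ge0$, in the dots $\sigma=\pm$. Up to a constant,

$$H=\Omega M+V_0U+2tI_x,\qquad U=\sum_{i<j}P_{ij}. \tag{1}$$

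Here $\Omega>0$ is the level spacing ($\Omega_-$ in Ref. 1), $M$ is the angular momentum, $\mathbf I$ is the isospin, and $t\ge0$ is the hopping amplitude. The operator $P_{ij}$ projects on zero relative angular momentum. It acts on a polynomial wave function by replacing $z_i$ and $z_j$ with their mean.

Only electrons in different dots feel $U$, and $U$ commutes with $\mathbf I$. The inter-dot distance enters only through $V_0$, which we set to 1. In second quantization,

$$U=\sum_{J\ge0}A_J^\dagger A_J,\qquad A_J=\sum_{m=0}^J\Big[2^{-J}\binom Jm\Big]^{1/2}c_{J-m,-}\,c_{m,+}. \tag{2}$$

We label a multiplet by its eigenvalue $E$ of $U$, by $k=M_0-M$, and by $b=N/2-I$. Its member with $I_z=I$ has $b$ electrons in the dot $-$, so the Pauli principle gives

$$k\le b(N-b)\le b(N-1). \tag{3}$$

A state with $E=0$ vanishes whenever two coordinates coincide, and is therefore divisible by $\prod_{i<j}(z_i-z_j)$. Hence $E>0$ for $k\ge1$. The only zero-energy multiplet with $k=0$ is the droplet, which has $b=0$.

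Relative to the droplet, the lowest energy in a multiplet is $E+2tb-\Omega k$. The droplet is thus the only ground multiplet exactly when

$$0<\Omega<\Omega_c\equiv\min_{k\ge1}\frac{E+2tb}{k},$$

where the minimum runs over all multiplets with $k\ge1$. In this window all states of other angular momenta lie higher by at least $\min(\Omega,\Omega_c-\Omega)$.

There is an $N_0$, independent of $t$, such that the following two statements hold for $N\ge N_0$.

**Theorem 1.** *Every multiplet with $k\ge1$ has $E>2k/N$. For every $t\ge0$,*

$$\frac2N+\frac{2t}{N-1}<\Omega_c\le\Omega_*\equiv\frac{2(1-2^{1-N})+2t}{N-1}. \tag{4}$$

**Theorem 2.** *If $t\ge20/N$, then $\Omega_c=\Omega_*$. The minimum is attained only by the multiplet with $b=1$ and $k=N-1$, which is the ground multiplet just above $\Omega_c$.*

Below, $c$ and $C$ denote positive constants independent of $N$.

## III. Analytical results for special states

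Fill the orbitals $0,\dots,N-2$ of the dot $+$ and the orbital $0$ of the dot $-$. This is the only state with $I_z=N/2-1$ and $k=N-1$. It is therefore an eigenstate, with $b=1$ and

$$E=\sum_{m=0}^{N-2}2^{-m}=2(1-2^{1-N}).$$

This proves the upper bound in (4). For two electrons it gives $E=2k/N$ exactly.

For few electrons, a minimum-isospin state like those of Ref. 1 can do better. Let $N=4$ and put

$$x_1=z_1+z_2-z_3-z_4,\quad x_2=z_1-z_2+z_3-z_4,\quad x_3=z_1-z_2-z_3+z_4.$$

The polynomials $e_1=x_1^4-x_2^4$ and $e_2=x_3^2(x_1^2-x_2^2)$ have singlet symmetry and $k=2$. Summing over the six pairs gives

$$Ue_1=\tfrac{17}8e_1+\tfrac34e_2,\qquad Ue_2=\tfrac18e_1+\tfrac54e_2 .$$

The lower eigenvalue has $E/k=(27-\sqrt{73})/32\approx0.577$, which is below the value $\Omega_*=7/12$ at $t=0$. A lower bound must therefore control all isospins, and not only single flips.

## IV. Many electrons in the double dot

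### A. Local energy: two identities

Write $z=\sqrt r\,e^{i\varphi}$ and define

$$p_m(r)=e^{-r}\frac{r^m}{m!},\qquad F_j(r)=\sum_{m\ge j}p_m(r).$$

Let $n_m$ be the occupation of orbital $m$, summed over both dots. Put $\delta n_m=n_m-1$ for $m<N$, and $\delta n_m=n_m$ otherwise.

The operators $\psi_\sigma=\sum_m\sqrt{p_m}\,e^{im\varphi}c_{m\sigma}$ are normalized fermion modes, so $\nu_\sigma=\psi_\sigma^\dagger\psi_\sigma$ are commuting projectors. Let $h$ and $\bar h$ be the averages over $\varphi$ of $\nu_+\nu_-$ and $(1-\nu_+)(1-\nu_-)$. Since $\psi_-\psi_+=\sum_J\sqrt{p_J(2r)}\,e^{iJ\varphi}A_J$,

$$h=\sum_Jp_J(2r)A_J^\dagger A_J,\qquad \bar h=\sum_Jp_J(2r)A_JA_J^\dagger .$$

Subtracting the two products of projectors gives the first identity,

$$h=\bar h+\sum_mp_m\,\delta n_m-F_N. \tag{5}$$

We also record the commutator

$$[A_J^\dagger,A_J]=\sum_m2^{-J}\binom Jm n_m-1. \tag{6}$$

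For the second identity, expand $\nu=\nu_++\nu_-$ in its angular modes

$$\rho_l=\sum_{m,\sigma}\sqrt{p_mp_{m+l}}\;c^\dagger_{m\sigma}c_{m+l,\sigma},\qquad l\ge0,$$

and their adjoints. Use $\nu_+\nu_-=(\nu^2-\nu)/2$ and $[\rho_l,\rho_l^\dagger]=\sum_mp_mp_{m+l}(n_m-n_{m+l})$. This gives

$$h=\sum_{l\ge1}\rho_l^\dagger\rho_l+\tfrac12\rho_0^2+\sum_mp_m(\bar F_m-1)n_m,\qquad \bar F_m=\tfrac12(F_m+F_{m+1}).$$

Now complete the square about the droplet value $\rho_0=1-F_N$. The constants cancel because $\sum_{m<N}p_m(1-\bar F_m)=\frac12(1-F_N)^2$, leaving

$$h=\sum_{l\ge1}\rho_l^\dagger\rho_l+\tfrac12(\rho_0-1+F_N)^2+\sum_mp_m(\bar F_m-F_N)\,\delta n_m. \tag{7}$$

Integrate (7) against a weight $w(r)\ge0$ and (5) against a weight $u(r)\ge0$. Dropping the squares, we obtain

$$\int(w+u)h\,dr\ \ge\ \sum_m\lambda_m\delta n_m-\int uF_N\,dr+\int u\bar h\,dr. \tag{8}$$

The coefficients are $\lambda_m=\Lambda_m-\Lambda_{m+1}$, where

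$$\Lambda_j=\tfrac12\int w\,(F_j-F_N)^2dr+\int u\,(F_j-F_N)\,dr. \tag{9}$$

If $\Lambda_j=(N-j)^2/2$, then $\lambda_m=N-m-\frac12$, and the sum in (8) equals $k$. Identity (5) alone, with $u=(N+\frac12-r)_+$, achieves this only with an error of order $N$. That is too large, since the relevant states have $k\lesssim N$. We shall use (7) near the edge to remove the error.

**Proposition.** *For large $N$ there are bounded, compactly supported weights $w,u\ge0$ such that:*

1. *$|\lambda_m-(N-m-\frac12)|\le N^{-3}$ for $m<N$, and $\lambda_m\ge N-m-\frac12-N^{-3}$ for $m\ge N$.*
2. *$\int uF_N\,dr\le N^{-2}$.*
3. *$w=0$ and $u=N+\frac12-r$ for $r\le N/2$, while $w+u\le2N/3$ for $r>N/2$.*

The next two subsections prove the Proposition.

### B. The edge: a continuum equation with a positive solution

Let $g$ and $\Phi$ be the standard normal density and distribution function, and let $f=2\Phi-1$. On the scale of the edge, the condition on (9) will become $\mathcal L_0w=s$, where

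$$\mathcal L_0w(s)=\int w(y)\,g(s-y)\,[\Phi(s-y)-\Phi(-y)]\,dy.$$

Let $\mathcal S$ be the Schwartz space. Let $\mathcal P$ consist of the functions $P+Qf+S$, with $P,Q$ polynomials and $S\in\mathcal S$. This class is closed under products, derivatives, and convolution with rapidly decreasing kernels.

Put $\gamma(x)=\pi^{-1/2}e^{-x^2}$ and $\tilde\gamma(x)=\operatorname{sgn}(x)\gamma(x)$. Let $\mathcal K$ be the Fourier multiplier with symbol $-i\kappa(\xi)$, where

$$\kappa(\xi)=\pi^{-1/2}\int_0^\xi e^{v^2/4}\,dv .$$

Gaussian integration gives

$$\gamma*\gamma=g,\qquad \mathcal K\gamma=\tilde\gamma,\qquad \mathcal Kg=gf,\qquad (gf)*\gamma=g*\tilde\gamma. \tag{10}$$

The bracket in $\mathcal L_0$ equals $\frac12[f(s-y)+f(y)]$. For $w=\gamma*\omega$ it follows that

$$\mathcal L_0w=\tfrac12\,g*\mathcal A\omega,\qquad \mathcal A\omega\equiv fw+\tilde\gamma*\omega=(f+\mathcal K)w. \tag{11}$$

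Since $\mathcal L_0w(0)=0$, we always have $\int g\,\mathcal A\omega=0$.

**Lemma 1.** *If $R\in\mathcal P$ is real and $\int gR=0$, then $\mathcal A\omega=R$ has a solution $\omega\in\mathcal P$. If $R\in\mathcal S$, it has a solution $\omega\in\mathcal S$ for which $w=\gamma*\omega$ obeys*

$$\sup w^2\le\tfrac12\int\frac{y}{f}\,R^2\,dy. \tag{12}$$

*Proof.* At $\pm\infty$, $\mathcal A$ acts on polynomial parts by convolution with $\tilde\gamma\pm\gamma$. These kernels have integrals $\pm1$, so they act bijectively on polynomials. After subtracting the image of a suitable element of $\mathcal P$, we may assume $R\in\mathcal S$.

We use a positive commutator, in the spirit of Mourre [14]. The operator $\mathcal K$ is antisymmetric, and $[y,\mathcal K]$ has the positive symbol $\kappa'$. For real $\phi\in\gamma*\mathcal S$ this gives

$$\langle y\phi,(f+\mathcal K)\phi\rangle=\|\phi\|_V^2\equiv\int yf\phi^2\,dy+\frac1{2\sqrt\pi}\int e^{\xi^2/4}|\hat\phi|^2\frac{d\xi}{2\pi}. \tag{13}$$

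Let $V$ be the real Hilbert space with this norm. Existence follows by Lions' argument [15]. For real $\phi$ with $\hat\phi\in C_c^\infty$, define $T\phi\in V$ by $(w,T\phi)_V=\langle w,(f-\mathcal K)y\phi\rangle$ for all $w\in V$. Equation (13) implies $\|T\phi\|_V\ge\|\phi\|_V$. Also,

$$|\langle R,y\phi\rangle|\le\Big(\int\frac yfR^2\Big)^{1/2}\|\phi\|_V .$$

By the Riesz theorem, some $w\in V$ satisfies $(w,T\phi)_V=\langle R,y\phi\rangle$ for all such $\phi$. This says that $\widehat{fw}-i\kappa\hat w-\hat R$ is a constant. Its integral against $\hat g$ vanishes, because $\mathcal Kg=gf$ and $\int gR=0$. The constant is therefore zero, and $(f+\mathcal K)w=R$.

All derivatives of $w$ are bounded, since $w\in V$. Rewrite the equation as

$$(\mathcal K\pm1)w=R+(\pm1-f)w .$$

The symbols $(\pm1-i\kappa)^{-1}$ belong to $\mathcal S$, and the right side decreases rapidly at $\pm\infty$. Hence $w\in\mathcal S$.

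The function $\omega$ with $\hat\omega=\hat w/\hat\gamma$ satisfies $(\gamma+\tilde\gamma)*\omega=R+(1-f)w\in\mathcal S$. The transform of $\gamma+\tilde\gamma$ is $e^{-\xi^2/4}(1-i\kappa)$. It has bounded derivatives and modulus at least $c/(1+|\xi|)$, so $\omega\in\mathcal S$.

We may now apply (13) to $w$ itself. Since $ywR\le yfw^2+yR^2/(4f)$, the last term of (13) is at most $\frac14\int yR^2/f$. The Cauchy–Schwarz inequality gives $\sup w^2\le\pi^{-1/2}\int e^{\xi^2/4}|\hat w|^2d\xi/2\pi$, and (12) follows. ∎

**Lemma 2.** *There is a $w_0\in\gamma*\mathcal P$ with $\mathcal L_0w_0=s$ and $w_0>0.9$ everywhere. At $+\infty$ it differs from $2y+\beta$, where $\beta=2/\sqrt\pi$, by a rapidly decreasing function.*

*Proof.* By (11) it suffices to solve $\mathcal A\omega=2y$. Start from $\omega_a=2|\cdot|*\gamma+\beta$, for which

$$w_a=\gamma*\omega_a=2yf+4g+\beta\ge4g(0)+\beta>2.72 .$$

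By (10), $(\tilde\gamma*\omega_a)''=4gf=(f^2)'$. The function $\tilde\gamma*\omega_a$ is odd and its derivative vanishes at infinity, so it equals $-\int_0^y(1-f^2)$. Integrating by parts, we find the residual

$$R=2y-\mathcal A\omega_a=3y(1-f^2)-8gf+\beta\,[f(\sqrt2y)-f(y)].$$

It is odd and belongs to $\mathcal S$.

Let $y>0$. The ratio $f(y)/y$ is decreasing, so

$$0\le y(1-f^2)=y\int_y^\infty4gf\le4g(y)f(y).$$

The bound $g(y+v)\le g(y)e^{-v^2/2}$ for $v\ge0$ gives $0\le f(\sqrt2y)-f(y)\le\sqrt{2\pi}\,gf$. Therefore $|R|\le8g|f|$.

By (12), the correction $w_0-w_a$ supplied by Lemma 1 obeys

$$\sup|w_0-w_a|^2\le32\int yfg^2\,dy=\frac{16}{\pi\sqrt3}<3 .$$

Thus $w_0>2.72-\sqrt3>0.9$. The correction lies in $\mathcal S$, which gives the behavior at $+\infty$. ∎

### C. Finite dots: joining the edge to the interior

Put $\varepsilon=N^{-1/2}$, $r=N-y/\varepsilon$ and $j=N-s/\varepsilon$. In this subsection $w$ and $u$ denote $\varepsilon$ times the original weights, regarded as functions of $y$. Then $\varepsilon^2\Lambda_j$ is given by (9) with $dy$ in place of $dr$, and its target value is $s^2/2$. The interior weight $N+\frac12-r$ becomes $\ell(y)=y+\varepsilon/2$.

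The function $F_j$ is the distribution function of a sum of $j$ unit exponential variables. Its Edgeworth expansion [16] is

$$\Phi(x)+\sum_{i=1}^9j^{-i/2}q_i(x)g(x)+O(j^{-5}),\qquad x=\frac{r-j}{\sqrt j}=\frac{s-y}{\sqrt{1-\varepsilon s}},$$

uniformly in $x$, with polynomials $q_i$. Expanding in $\varepsilon s$ gives the series

$$\mathcal F(s,y)=\Phi(s-y)+\sum_{i\ge1}\varepsilon^iQ_i(s,s-y)\,g(s-y), \tag{14}$$

where $Q_i$ is a polynomial of degree at most $i$ in its first argument. Truncation after $\varepsilon^9$ leaves an error $O(\varepsilon^{10}(1+|s|)^{10})$, uniformly in $y$, for $|\varepsilon s|\le\frac12$.

**Solution near the edge.** We first find a formal series $w^{\rm e}=\sum_i\varepsilon^iw_i$ such that

$$\tfrac12\int w^{\rm e}\,[\mathcal F(s,y)-\mathcal F(0,y)]^2dy=\tfrac12s^2. \tag{15}$$

Both sides vanish at $s=0$. Differentiation turns (15) into $\sum_i\varepsilon^i\mathcal L_iw^{\rm e}=s$, with $\mathcal L_0$ as above and $\mathcal L_iw(0)=0$ for every $i$.

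Each $\mathcal L_i$ maps $\gamma*\mathcal P$ into $g*\mathcal P$. To see this, put $x=s-y$. The kernel of $\mathcal L_i$ is a sum of polynomials in $x$ and $y$ multiplied by one of

$$g(x)\Phi(-y),\qquad g(x)g(y),\qquad g(x)^2,\qquad g(x)\Phi(x).$$

Powers of $y$ preserve $\gamma*\mathcal P$, because $y(\gamma*\omega)=\gamma*(y\omega-\omega'/2)$. The first two types of kernel convolve a member of $\mathcal P$ with derivatives of $g$. The last two convolve $\gamma*\omega$ with derivatives of $g^2\propto\gamma$ and of $g\Phi=(g+gf)/2$. In these cases (10) supplies the factor $g$.

Take $w_0$ from Lemma 2. At order $i\ge1$ we must solve $\mathcal L_0w_i=\frac12g*R_i$ with $R_i\in\mathcal P$. The right side vanishes at $s=0$, so $\int gR_i=0$ and Lemma 1 applies. This constructs every $w_i$.

Let $W_i$ be the polynomial part of $w_i$ at $+\infty$, and put $W=\sum_i\varepsilon^iW_i$. In particular, $W_0=2y+\beta$.

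**Conversion of weights in the interior.** Taylor expansion of a function $v$ about $y=s$ defines two formal differential operators,

$$\mathcal Gv=\int v\,\mathcal F\,\partial_s\mathcal F\,dy,\qquad \mathcal Qv=\int v\,\partial_s\mathcal F\,dy .$$

Both have the form $\sum_{i,l}\varepsilon^id_{il}(s)\partial^l$ with $\deg d_{il}\le i$. Their leading coefficients $d_{00}$ are $\frac12$ and $1$, respectively.

Assign the degrees $2,-1,1$ to $\varepsilon,s,\partial$. Every nonleading term then has positive degree, and only finitely many terms share a given degree. Hence $\mathcal D=\mathcal Q^{-1}\mathcal G$ exists as a series of the same form, with leading coefficient $\frac12$.

Letting $s\to+\infty$ in the derivative of (15) gives $\mathcal GW=s$. Next, $1-\mathcal F(s,\cdot)$ is a formal distribution function with mean $s$ and variance $1-\varepsilon s$, since Edgeworth corrections leave these moments unchanged. Therefore

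$$\int\ell\,[\mathcal F(s,y)-\mathcal F(0,y)]\,dy=\tfrac12(s^2+1-\varepsilon s)+\tfrac12\varepsilon s-\tfrac12=\tfrac12s^2 .$$

Thus $\mathcal Q\ell=s$, and so

$$\mathcal DW=\ell. \tag{16}$$

**Definition of the weights.** From now on truncate all series after $\varepsilon^9$, and truncate $\mathcal D$ also after $\partial^{n-1}$. Put $L=N^\delta$.

The errors below are of the forms $O(\varepsilon^{10}L^C)$, $O(L^{11-n/2})$, or smaller than every power of $L$. Only finitely many exponents $C$ occur, and they do not depend on $n$. Fix $\delta>0$ so small that $\varepsilon L^C\to0$ for all of them. Then fix $n$ larger than the degrees of $W_0,\dots,W_9$, and so large that $L^{11-n/2}\le\varepsilon^9$. All these errors are then $O(\varepsilon^9)$, and we call them negligible.

Let $\chi$ be a smooth nondecreasing function of $y/L$, equal to 0 for $y\le L$ and to 1 for $y\ge2L$. Put $v=\chi^nW$ and define

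$$w=\begin{cases}(1-\chi^n)\,w^{\rm e},&y\ge-6L,\\0,&y<-6L,\end{cases}\qquad
u=\begin{cases}0,&y<L,\\ \max(\mathcal Dv,0),&L\le y\le3L,\\ \ell,&3L<y\le1/\varepsilon.\end{cases}$$

On $|y|\le6L$ we have $w^{\rm e}=w_0+o(1)$. Hence $w\ge0$ by Lemma 2.

We claim that $u-\mathcal Dv$ is negligible on $|y|\le6L$. On $[2L,6L]$ this follows from (16). On $[L,2L]$ we use

$$|v^{(l)}|\le CL^{1-l}\chi^{n-l}\quad(l\le n),\qquad \mathcal Dv\ge\tfrac12L\chi^n-C\sum_{1\le l<n}L^{1-l}\chi^{n-l}.$$

The last expression is positive where $\chi\ge L^{-1/2}$. Elsewhere it is at least $-CL^{1-n/2}$, which proves the claim.

**Verification.** Let $|s|\le5L$. By Chernoff's bound, the region $|y|>6L$ contributes only $O(N^Ce^{-cL^2})$ to (9). In the remaining region insert (14), replace $u$ by $\mathcal Dv$, and replace $w$ by $w^{\rm e}-v$. Each replacement has negligible error.

By (15), the term containing $w^{\rm e}$ gives $s^2/2$. The other terms vanish at $s=0$. Since $\mathcal F(0,y)$ is negligible on the support of $v$, their $s$-derivative is

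$$\int(\mathcal Dv)\,\partial_s\mathcal F\,dy-\int v\,\mathcal F\,\partial_s\mathcal F\,dy$$

up to negligible terms. Expand both integrals by Taylor's formula, using $|v^{(l)}|\le C_lL^{1-l}$ for all $l$. Because $\mathcal Q\mathcal D=\mathcal G$, the only surviving terms have order at least $\varepsilon^{10}$ or contain at least $n-9$ derivatives of $v$. They remain negligible after integration over $s$. Hence

$$\Lambda_j=\tfrac12(N-j)^2+O(\varepsilon^7),\qquad |s|\le5L,$$

which gives property 1 in this range.

For $m\le N-4L\sqrt N$, the density $p_m$ lies in the region $y>3L$, apart from an exponentially small tail. There $w=0$ and $u=\ell$. Property 1 follows from $\int_0^\infty(N+\frac12-r)p_m\,dr=N-m-\frac12$.

To cover the remaining $m$, we finally set $w=0$ for $y<-L$. For $m<N$ this changes $\lambda_m$ by an exponentially small amount. For $m\ge N$ it can only increase $\lambda_m$, because $\bar F_m\le F_N$. For $m\ge N+4L\sqrt N$, the new $\lambda_m$ is exponentially small, while $N-m-\frac12<0$. Property 1 now holds for all $m$.

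Property 2 holds because $F_N\le e^{-cL^2}$ on the support of $u$. Property 3 holds because the unscaled weights are $O(L\sqrt N)$ for $y\le3L$. This proves the Proposition. ∎

### D. Arbitrary hopping: the slope of the cusp

Return to the unscaled weights. In a normalized eigenstate put

$$a_J=\langle A_J^\dagger A_J\rangle,\qquad \bar a_J=\langle A_JA_J^\dagger\rangle,\qquad E=\sum_Ja_J\le N^2/2 .$$

We have $|\delta n_m|\le1$ for $m<N$ and $\sum_{m\ge N}n_m\le N$. Property 1 therefore gives $\sum_m\lambda_m\langle\delta n_m\rangle\ge k-2N^{-2}$.

The probability densities $2p_J(2r)$ have means $(J+1)/2$ and increase stochastically with $J$. By property 3, $w+u$ lies below the nonincreasing function $\max(N+\frac12-r,\,2N/3)$. Consequently,

$$2\int(w+u)\,p_J(2r)\,dr\le N-\tfrac12\min(J,4)+e^{-cN}.$$

Property 3 also gives $2\int u\,p_J(2r)\,dr\ge N/2$ for $J\le3$. Inserting these bounds and property 2 in (8), we obtain

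$$\frac N2E\ \ge\ k-\frac4{N^2}+\frac14\sum_J\min(J,4)\,a_J+\frac N4\sum_{J\le3}\bar a_J. \tag{17}$$

To absorb the small negative term, consider the operator

$$Z=\sum_{J=1,2}\big(A_J^\dagger A_J+A_JA_J^\dagger\big)$$

on the finite-dimensional Fock space of the orbitals $0,1,2$. By (6), a vector in its kernel satisfies $n_0+n_1=2$ and $n_0+2n_1+n_2=4$. The possible occupations are $(0,2,0)$, $(1,1,1)$ and $(2,0,2)$.

These have different particle numbers, and $Z$ conserves particle number. The last pattern is a single state that $A_2$ does not annihilate, so it is excluded. Thus $\ker Z\subset\ker A_0$, and $A_0^\dagger A_0\le CZ$.

It follows that $E\le(C+1)(E-a_0+\bar a_1+\bar a_2)$. Equation (17) then yields

$$\frac N2E\ge k-\frac4{N^2}+cE .$$

For $k\ge1$ this first gives $E\ge1/N$. Then $cE>4/N^2$ for large $N$, so $E>2k/N$. Together with (3) and Sec. III, this proves Theorem 1. ∎

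### E. Hopping of order $1/N$ or larger: the exact transition

Let $t\ge20/N$ and $k\ge1$, and put $q=k/(N-1)$. By (3), $q\le b$. Since $\Omega_*k<(2+2t)q$, it suffices to prove

$$E+2t(b-q)\ge2q \tag{18}$$

for every multiplet other than the one with $(b,k)=(1,N-1)$. There are three cases.

*Case 1: $q\ge5$.* Equation (6) gives $a_J\le1+\bar a_J$, so

$$\tfrac14\sum_J\min(J,4)\,a_J\ge E-4-\sum_{J\le3}\bar a_J .$$

By (17), $(N/2-1)E\ge k-4-4N^{-2}>q(N-2)$. Hence $E>2q$.

*Case 2: $q<5$ and $b-q\ge\frac14$.* Theorem 1 gives $E>2q-10/N$, while $2t(b-q)\ge10/N$.

*Case 3: $q<5$ and $b-q<\frac14$.* Here $b\le5$ and $d\equiv b(N-b)-k<N/4$. Take the member of the multiplet with $I_z=I$. In each of its configurations, the angular momentum of either dot exceeds its minimum by at most $d$. All electrons of the dot $-$ therefore have $m\le N/4+4$. All orbitals of the dot $+$ below $J_1=N-b-d\ge3N/4-5$ are filled.

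For $J<J_1$ it follows that $\bar a_J=0$. Equation (6) then gives $a_J=\sum_m2^{-J}\binom Jm\langle c^\dagger_{m,-}c_{m,-}\rangle$. For $m\le N/4+4$,

$$\sum_{J<J_1}2^{-J}\binom Jm=2\Pr\big[\mathrm{Bin}(J_1,\tfrac12)>m\big]\ge2-e^{-cN}.$$

Thus $E\ge2b-5e^{-cN}$. By (3), the integer $b(N-1)-k$ is positive unless $(b,k)=(1,N-1)$. Otherwise, then, $b-q\ge1/(N-1)$, and so $E>2q$.

This proves (18). The exceptional multiplet attains $\Omega_*$ by Sec. III. Only finitely many multiplets have $k\ge1$, so it is the unique ground multiplet just above $\Omega_*$. Theorem 2 follows. ∎

## V. Conclusions

For contact interactions, the stable droplet found in Ref. 1 for four and six electrons is the exact ground state for every large $N$, throughout the window $0<\Omega\le2V_0/N$. No state of lower isospin intrudes on this window, even without hopping. Its upper end is correct to relative accuracy $1/N$. For $t\ge20V_0/N$ the transition occurs exactly at

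$$\Omega_c=\frac{2V_0(1-2^{1-N})+2t}{N-1},$$

where one electron flips its isospin and moves from the edge to the center. With $2t$ read as the Zeeman splitting, the same theorems apply to spinful single dots and to rotating two-component Fermi gases in the lowest Landau level.

The proof does not give a numerical value of $N_0$, and it does not cover Coulomb forces. For $t<20V_0/N$ it locates $\Omega_c$ within the interval (4) but does not identify the next ground state. The four-electron singlet of Sec. III shows that, at least for small $N$, the single flip can be preempted.
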